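\documentclass{amsart}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{Rates of convergence for renormed critical perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n=Q_n+M_nR_{n-1}$, where the $(Q_n,M_n)$ are i.i.d.\ with arbitrary signs and $\ln|M_n|$ is centered with finite variance $v^2>0$. For every $0<\gamma\le1$ we find necessary and sufficient conditions for $|R_n|^{1/(v\sqrt n)}$ to approach $e^{|\N|}$, with $\N$ standard normal, at rate $n^{-\gamma/2}$ in the Kolmogorov distance. For $\gamma=1$, third logarithmic moments are sufficient but not necessary, because the tails of $Q_n$ and $M_n$ can offset each other. When these moments are finite, we express the term of order $n^{-1/2}$ through an invariant measure of the recurrence.
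\end{abstract}
\maketitle

\section{Introduction}
Let $(Q_n,M_n)$, $n\ge1$, be independent copies of a random vector $(Q,M)$ in $\mathbb R^2$, and let
\[
R_0=0,\qquad R_n=Q_n+M_nR_{n-1},\quad n\ge1.
\]
Our questions concern the law of $R_n$ for one $n$ at a time. Reversing the order of the first $n$ vectors does not affect this law, so we shall take
\begin{equation}\label{sum}
R_n=\sum_{k=1}^n\Pi_{k-1}Q_k,\qquad \Pi_k=M_1\cdots M_k,\quad \Pi_0=1.
\end{equation}
If $E\ln|M|<0$ and $E\ln^+|Q|<\infty$, these sums converge and their limit is called a perpetuity; see \cite{ver,gm}.

Hitczenko and Weso{\l}owski \cite{hw} studied the divergent range $E\ln|M|\ge0$. In the critical case, where $\ln|M|$ has mean zero and variance $v^2\in(0,\infty)$, their Theorem~3 gives
\begin{equation}\label{lim}
R_n^{1/(v\sqrt n)}\stackrel d\longrightarrow e^{|\N|},
\end{equation}
provided that $Q$ and $M$ are positive and $E\ln^2Q<\infty$. Here $\N$ is standard normal. That theorem also gives a limit of Fr\'echet type when $\ln Q$ has a heavier, regularly varying tail. Multipliers of variable sign were left open there. Earlier limit theorems of this kind are due to Grincevi\v cius \cite{gr} and to Rachev and Samorodnitsky \cite{rs}. The borderline tail of $\ln Q$ was later settled in \cite{ip}, and functional versions for positive coefficients are in \cite{ips}. We know of no published estimate of the error in \eqref{lim}, which is the subject of this paper.

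Write
\[
X=\ln|M|,\qquad Y=\ln|Q|,\qquad Z=\max(X,Y,0),\qquad W=\max(|X|,Y),
\]
where $Y=-\infty$ is allowed. Our only standing assumptions are
\begin{equation}\label{ass}
EX=0,\qquad 0<v^2=EX^2<\infty,\qquad P(Q+Mc=c)<1\ \text{ for all real }c.
\end{equation}
The last one excludes just the explicit case $R_n=c(1-\Pi_n)$. The signs of $Q$ and $M$ and the dependence between them are arbitrary. We measure the error by
\[
\Delta_n=\sup_x\bigl|P\bigl(|R_n|^{1/(v\sqrt n)}\le x\bigr)-P\bigl(e^{|\N|}\le x\bigr)\bigr|,
\]
and treat three situations in turn.
\begin{enumerate}
\item[(i)] For arbitrary $Q$, the law of $\ln|R_n|$ is within $O(n^{-1/2})$ of the law of the maximum of a perturbed random walk.
\item[(ii)] The case $\Delta_n=O(n^{-\gamma/2})$ is characterized for each $0<\gamma\le1$. This is our main result, Theorem~\ref{t2}.
\item[(iii)] If $EW^3<\infty$, the distribution function of $|R_n|$ is found up to a uniform error $o(n^{-1/2})$.
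\end{enumerate}

The model for (ii) is Ibragimov's criterion \cite{ib} for sums of i.i.d.\ variables. For the maximum of an ordinary random walk, the rate $n^{-1/2}$ under a third moment is due to Nagaev \cite{na}, and the counterpart of (iii) is the corrected diffusion approximation of Siegmund \cite{si}. Two of our tools are also borrowed. Interchanging neighboring steps is a form of Grincevi\v cius' conditional symmetrization (see \cite{gm}). Testing a killed walk against functions adapted to Brownian motion is in the spirit of \cite{dw}.

Below, $C$ denotes constants that may depend on the law of $(Q,M)$. We call $(Q_k,M_k)$ the $k$th step. A prime on a random variable means that it is built from the steps following a given time. As usual, $\Phi$ and $\varphi$ are the distribution function and density of $\N$.

\section{The case of arbitrary $Q$}
Put $S_k=\ln|\Pi_k|$, $S_n^*=\max_{0\le k\le n}S_k$ and
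\[
L_k=S_{k-1}+Z_k,\qquad T_n=\max_{1\le k\le n}L_k,\qquad T_0=0.
\]
The $k$th term of \eqref{sum} has modulus at most $e^{L_k}$. Also, $T_n\ge S_n^*$ and $T_{k+m}=\max(T_k,S_k+T_m')$.

\begin{thm}\label{t1}
Under \eqref{ass}, for all $n\ge1$,
\[
\sup_x\bigl|P(\ln|R_n|\le x)-P(T_n\le x)\bigr|\le C/\sqrt n .
\]
\end{thm}

\begin{remark}
The order is sharp. If $Q=1$ and $M>0$, then $\ln R_n>0$ for $n\ge2$, whereas $P(T_n=0)$ is of order $n^{-1/2}$. Since no moment of $Y$ is involved, the theorem also applies in the heavy-tailed regimes of \cite{hw,ip}. It carries any limit law for $T_n$ over to $\ln|R_n|$, with an additional error $O(n^{-1/2})$.
\end{remark}

We first recall some facts about the walk. For $x\ge0$,
\begin{equation}\label{rw}
P(S_n^*\le x)\le\frac{C(1+x)}{\sqrt{n+1}},\qquad
\sup_aP(a\le S_n\le a+1)\le\frac C{\sqrt{n+1}},
\end{equation}
and $\sqrt n\,P(S_n^*\le x)$ has a positive finite limit. See \cite{ko} and \cite[Lemma 2.1]{agkv} for the maximum, and \cite[Chapter III]{pe} for the second inequality. For $j\ge0$ let $g_k(x,j)=P(S_k^*\le x,\ j\le x-S_k\le j+1)$. Then
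\begin{equation}\label{green}
\begin{gathered}
g_k(x,j)\le\frac C{\sqrt{k+1}}\Bigl(1\wedge\frac{1+x}{\sqrt{k+1}}\Bigr)\Bigl(1\wedge\frac{1+j}{\sqrt{k+1}}\Bigr),\\
\sum_{k\ge0}g_k(x,j)\le C(1+x\wedge j).
\end{gathered}
\end{equation}
For the first bound, cut the path into thirds, read the last third backwards and apply \eqref{rw} to each part. For the second, split the path at its first maximum. By duality \cite[Chapter XII]{fe}, $\sum_kP(S_k^*\in da,\,S_k^*-S_k\in db)$ is the product of the two ladder height renewal measures, and these are bounded on unit intervals.

For a function $h$ on $[0,\infty)$ set $\|h\|=\sum_{j\ge0}(1+j)\sup_{[j,j+1]}|h|$. If $\|\max_{m\le i\le2m}|h_i|\|\le\eps_m$ for all $m\ge1$, then, uniformly in $x\ge0$,
\begin{equation}\label{occ}
\sum_{k=0}^{n-1}E\bigl[|h_{n-k}(x-S_k)|;\,S_k^*\le x\bigr]\le C\Bigl(\eps_{\lceil n/2\rceil}+\frac1n\sum_{m=1}^n\eps_m\Bigr).
\end{equation}
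Indeed, use the second bound of \eqref{green} for $k\le n/2$ and the first for $k>n/2$. For $h_m=h/\sqrt m$ the right side is at most $C\|h\|/\sqrt n$.

Finally, let $\tau_x=\inf\{k\ge0:S_k>x\}$. Since $\sum_j(1+j)P(X>j)<\infty$, \eqref{green} gives, for all real $x$,
\begin{equation}\label{tau}
P(\tau_x=k)\le\frac C{k+1},\qquad\text{hence}\qquad
E\Bigl[\frac1{\sqrt{n-\tau_x+1}};\,\tau_x\le n\Bigr]\le\frac C{\sqrt{n+1}}.
\end{equation}

We shall modify the sequence of steps by insertions and by interchanges. By \eqref{ass}, the vector $(Q,1-M)$ is not confined to a line through the origin. Compactness of the circle therefore gives $K$ and $\delta>0$ such that
\begin{equation}\label{partner}
P\bigl(W\le K,\ |a(1-M)-bQ|\ge\delta\sqrt{a^2+b^2}\bigr)\ge\delta\qquad\text{for all }a,b.
\end{equation}
By the central limit theorem we can choose $l_0$ and enlarge $K$ so that $P(S_l\ge8,\ \max_{i\le l}W_i\le K)\ge1/e$ for $l=l_0$ and $l=l_0+1$. Concatenating such blocks, we find for each integer $j\ge1$ a length $l\le Cj$, of either parity, with
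\begin{equation}\label{block}
P(S_l\ge j,\ T_l\le Kl)\ge e^{-1-j/8}.
\end{equation}

Steps $2j-1$ and $2j$ form the $j$th \emph{pair}. It is \emph{tame} if at least one of its steps has $W\le K$. Interchanging the two steps changes their joint contribution to \eqref{sum} by $\pm d_j$, where
\[
d_j=|\Pi_{2j-2}D_j|,\qquad D_j=Q_{2j-1}(1-M_{2j})-Q_{2j}(1-M_{2j-1}).
\]
It leaves the other terms, the other $L_k$ and all the $d_i$ unchanged. For a tame pair it changes $\max(L_{2j-1},L_{2j})$ by at most $2K$, and hence
\begin{equation}\label{dj}
d_j\le4e^{2K}e^{T_{2j}}.
\end{equation}
Let $N_m(h)$ be the largest number of tame pairs $j_1,j_2,\dots$ within the first $m$ steps, listed in any order, such that $d_{j_1}>2e^h$ and $d_{j_{i+1}}\ge2d_{j_i}$. Distinct subset sums of these numbers are more than $2e^h$ apart. So, conditionally on everything except the order inside the tame pairs of the first $m\le n$ steps,
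\begin{equation}\label{lo}
\text{the probability of }\{|R_n-a|\le e^h\}\text{ is at most }2^{-N_m(h)}.
\end{equation}

\begin{lem}\label{l1}
For $0<\theta<1$ we have $E\theta^{N_m(h)}\le C_\theta(1+h^+)/\sqrt{m+1}$. Consequently,
\[
q_m(h):=\sup_aP(|R_m-a|\le e^h)\le C(1+h^+)/\sqrt{m+1}.
\]
\end{lem}

\begin{proof}
By \eqref{partner} there is $\eps\in(0,1)$ such that, with positive probability, a pair is tame and has $\eps\le|D_j|\le1/\eps$. Let $\sigma_0$ be the first $j\ge0$ with $S_{2j}>h+\ln(2/\eps)$. Let $\sigma_i$ be the first $j>\sigma_{i-1}$ with $S_{2j}>S_{2\sigma_{i-1}}+\ln(2/\eps^2)$. The cycles formed by the pairs $\sigma_{i-1}+1,\dots,\sigma_i$ are i.i.d. Let $\chi_i$ indicate that the first pair of cycle $i$ is of the above kind. We may assume $r=\lfloor m/2\rfloor\ge1$, and then $N_m(h)\ge\sum_{i\ge1:\sigma_i\le r}\chi_i$.

Suppose that $\sigma_0\le r/2$ and that $i$ is the first index with $\sigma_i>r$. One of the first $i$ cycles is then longer than $r/(2i)$. Each of the other completed cycles contributes an independent factor with mean $\vartheta=E\theta^{\chi_1}<1$. By \eqref{rw} for the walk $(S_{2j})$,
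\[
E\theta^{N_m(h)}\le P(\sigma_0>r/2)+C\sum_{i\ge1}i\,\vartheta^{i-2}\sqrt{i/r}\le C_\theta(1+h^+)/\sqrt r .
\]
The second assertion follows from \eqref{lo}.
\end{proof}

\begin{lem}\label{l2}
Let $\Xi_n(y)=e^{-|T_n-y|/2}\sum_{k=1}^ne^{(L_k-T_n)/2}$. Then $E\,\Xi_n(y)\le C/\sqrt{n+1}$ for all $n$ and $y$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{conc}
\sup_xP(x<T_n\le x+1)\le C/\sqrt{n+1}.
\end{equation}
Put $u_m=P(T_m\le x)$ for $m\ge0$ and $u_m=1$ for $m<0$. The strong Markov property at $\tau_1$ gives $P(T_m\le x+1)\le Eu_{m-\tau_1}$. Therefore
\[
\sum_{m=0}^nP(x<T_m\le x+1)\le E\sum_{m=0}^n(u_{m-\tau_1}-u_m)\le E[\tau_1\wedge(n+1)]\le C\sqrt{n+1}.
\]
Let $k=\lfloor n/2\rfloor$. Either $T_m=T_n$ for all $k\le m\le n$, or $T_n=S_k+T'_{n-k}$. The last display handles the first alternative and \eqref{rw} handles the second. This proves \eqref{conc}.

Now fix $j\ge1$, take $l$ from \eqref{block}, and insert $l$ independent steps just before step $k$. Suppose that the original steps satisfy $L_k>x-j$ and $T_n\le x$, and that the inserted ones realize the event in \eqref{block}. In the new i.i.d.\ sequence, the first $i$ with $L_i>x$ lies in $[k,k+l]$, and $T_{n+l}\le x+Kl$. Summing over $k$,
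\[
e^{-1-j/8}\sum_{k=1}^nP(L_k>x-j,\ T_n\le x)\le(l+1)P(x<T_{n+l}\le x+Kl)\le\frac{Cj^2}{\sqrt{n+1}}.
\]
It follows that $E[\sum_ke^{(L_k-x)/2};\,T_n\le x]\le C/\sqrt{n+1}$ for all $x$. Apply this with $x=y+i$ on the event $\{y+i-1<T_n\le y+i\}$ and sum over the integers $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
On the event $\{T_n\le x<\ln|R_n|\}$ we have $1<\sum_ke^{L_k-x}\le\Xi_n(x)$. By Lemma~\ref{l2} this event has probability at most $C/\sqrt n$. Next, by Lemma~\ref{l1} and \eqref{tau},
\begin{equation}\label{cross}
P(|R_n|\le e^x,\ S_n^*>x)\le E[q_{n-\tau_x}(0);\,\tau_x\le n]\le C/\sqrt n.
\end{equation}
It remains to treat $\mathcal C=\{|R_n|\le e^x,\ S_n^*\le x<T_n\}$, on which large values of $Q$ cancel each other.

On $\mathcal C$, the inequality $L_k>x$ forces $Z_k=Y_k$. In particular, if $L_{k^*}=T_n$, then the term of \eqref{sum} with index $k^*$ has modulus exactly $e^{T_n}$. Thus
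\[
1\le e^{x-T_n}+\sum_{i\ne k^*}e^{L_i-T_n}.
\]
The first summand is at most $\Xi_n(x)$, and so is the sum of those with $L_i\le x$. Put $I_k=\mathbf 1\{L_k>x,\ Z_k=Y_k\}$. The remaining summands add up to at most
\[
\sum_{k=1}^nI_k\sum_{i=k+1}^ne^{L_k-T_n}e^{L_i-T_n}\le\sum_{k=1}^nI_k\,e^{(L_k-T_k)/2}\,\Xi'_{n-k}(L_k-S_k).
\]
To check this inequality, let $t=\max_{k<i\le n}L_i$. Then $T_n-L_k$ is at least the average of $T_k-L_k$ and $(t-L_k)^+$, while $T_n-L_i$ is at least the average of $t-L_i$ and $(L_k-t)^+$.

Multiply the $k$th term on the right by $\mathbf 1\{|R_n|\le e^x\}$ and apply \eqref{lo} with $m=k-1$. The interchanges move $T_k$ by at most $2K$ and do not affect $I_k$, $L_k$ or the last factor. With Lemma~\ref{l2} we obtain
\[
P(\mathcal C)\le\frac C{\sqrt n}+C\sum_{k=1}^n\frac{a_k(x)}{\sqrt{n-k+1}},\qquad
a_k(x)=E\bigl[2^{-N_{k-1}(x)}I_k\,e^{(L_k-T_k)/2}\bigr].
\]
So the theorem will follow once we show that, for all real $x$,
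\begin{equation}\label{ak}
\sum_{k\ge1}a_k(x)\le C,\qquad a_k(x)\le C/k.
\end{equation}

Fix $j\ge1$ and let $B_k=\{I_k=1,\ T_k-L_k\le j\}$. Take an integer $j_0$ with $\delta e^{j_0}\ge8e^{2K}$. Insert $l$ independent steps before step $k$, where $l$ is given by \eqref{block} for $j+j_0$ and $k+l$ is odd. The old steps $k$ and $k+1$ now form a pair. By \eqref{block} and \eqref{partner}, given the first $k$ old steps in $B_k$, with probability at least $e^{-j/8}/C$ this pair is tame and its number $d$ is at least
\[
\delta e^{L_k+j+j_0}\ge8e^{2K}e^{T_k}.
\]
By \eqref{dj}, the new sequence then has $N_{k+l+1}(x)\ge N_{k-1}(x)+1$. Hence, for some $r\le Cj$ not depending on $k$,
\[
E[2^{-N_{k-1}(x)};B_k]\le Ce^{j/8}E\bigl[2^{-N_{k-1}(x)}-2^{-N_{k-1+r}(x)}\bigr].
\]
The sum over $k$ telescopes and is at most $Cje^{j/8}$. Multiplying by $e^{-(j-1)/2}$ and summing over $j$ gives the first bound in \eqref{ak}.

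For the second, we may assume $k\ge16$. Discarding the first $i$ steps, with $i$ even and $k/4\le i\le k/2$, gives $a_k(x)\le Ea_{k-i}(x-S_i)$. If $j\le y\le j+1$, then $N_m(y)\ge N_m(j)-2$, so $a_m(y)\le4a_m(j)$. Moreover,
\[
P(j\le x-S_i\le j+1)\le\pi_j:=Ck^{-1/2}\min\{1,k/(x-j)^2\}.
\]
Indeed, one of the two halves of $S_i$ must have modulus at least $(|x-j|-1)/2$. We apply Chebyshev's inequality to that half and \eqref{rw} to the other. Averaging over $i$, we get
\[
a_k(x)\le\frac Ck\sum_{j\in\mathbb Z}\pi_j\sum_{m\ge1}a_m(j)\le\frac Ck. \qedhere
\]
\end{proof}

\section{The case $\Delta_n=O(n^{-\gamma/2})$}
We can now decide when \eqref{lim} holds at a given speed.

\begin{thm}\label{t2}
Assume \eqref{ass}. The conditions below refer to $t\to\infty$.
\begin{enumerate}
\item[(i)] $\Delta_n\to0$ if and only if $P(Y>t)=o(t^{-2})$.
\item[(ii)] For $0<\gamma<1$, $\Delta_n=O(n^{-\gamma/2})$ if and only if $P(W>t)=O(t^{-2-\gamma})$.
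\item[(iii)] $\Delta_n=O(n^{-1/2})$ if and only if
\begin{equation}\label{c1}
P(W>t)=O(t^{-3}),\qquad E[X^3;\,|X|\le t]=O(1)
\end{equation}
and
\begin{equation}\label{c2}
E[Z^2(2Z-3X);\,W\le t]=O(1).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remarks}
(1) Since $Z^2(2Z-3X)\ge Z^3-4|X|^3$, part (iii) is simple when $E|X|^3<\infty$. In that case the rate $n^{-1/2}$ holds if and only if $E(\ln^+|Q|)^3<\infty$.

(2) With $|X|$ in place of $W$, \eqref{c1} is the condition of \cite{ib}. Condition \eqref{c2} has no analog for sums, and it shows that heavier tails of $Q$ can improve the rate. Let $M=e^X$, where $X$ is symmetric and $P(|X|>t)=t^{-3}$ for $t\ge1$. If $Q=1$, then $\Delta_n$ is of exact order $n^{-1/2}\ln n$, by \eqref{lead} and \eqref{b} below. If $Q=M^{3/2}$, then $Z^2(2Z-3X)=0$ and $\Delta_n=O(n^{-1/2})$, although $E|X|^3=E(Y^+)^3=\infty$.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{t2}]
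By Theorem~\ref{t1} we may replace $\Delta_n$ by the Kolmogorov distance $\delta_n$ between $T_n$ and $v\sqrt n|\N|$. After dividing $X$ and $Y$ by $v$, we may also assume $v=1$.

\emph{Necessity of the tail conditions and of \eqref{c1}.} Let $t\ge1$ and $\lambda=1/(2t^2)$. Take an independent time $\Gamma$ with $P(\Gamma=n)=\lambda(1-\lambda)^n$, $n\ge0$, and put $\xi=T_\Gamma/t$. If $\mathcal E$ is standard exponential and independent of $\N$, then $\sqrt{2\mathcal E}|\N|$ is standard exponential. So the Kolmogorov distance between $\xi$ and $\mathcal E$ is at most $C\eps_t$, where $\eps_t=E\delta_\Gamma+t^{-2}$. Note that $\eps_t\to0$ if $\delta_n\to0$, and that $\eps_t=O(t^{-\gamma})$ if $\delta_n=O(n^{-\gamma/2})$ with $\gamma\le1$.

Let $F$ be a smooth function that vanishes on $(-\infty,1]$ and is constant near $+\infty$. Set
\[
H(u)=EF\bigl(\max(Z/t,\,u+X/t)\bigr)-F(u).
\]
As $T_{n+1}=\max(Z_1,X_1+T_n')$, we have $EH(\xi)=\frac\lambda{1-\lambda}EF(\xi)$. On $\{Z\le t\}$ the maximum in $H$ may be replaced by $u+X/t$. Taylor's formula and $EX=0$ then bound the total variation of $H$ by $t^{-2}\int|F'''|+2P(Z>t)\int|F'|$. Replacing $\xi$ by $\mathcal E$, we obtain
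\begin{multline}\label{test}
\widehat F\Bigl(E[e^{X/t};Z\le t]-1-\frac1{2t^2}\Bigr)+E\bigl[F\bigl(\max(Z/t,\mathcal E+X/t)\bigr);Z>t\bigr]\\
=O\bigl(\eps_t(t^{-2}+P(Z>t))\bigr),
\end{multline}
where $\widehat F=EF(\mathcal E)$ and the implied constant depends on $F$.

Fix a smooth $F_0\ge0$ supported in $[1,2]$ with $\widehat F_0=1$. For $A\ge2$, let $F_A$ increase smoothly from $0$ at $A$ to $1$ at $A+1$, and take $F=F_A-\widehat F_AF_0$. Then $\widehat F=0$, $F\ge-Ce^{-A}$ and $F=1$ on $[A+1,\infty)$. So \eqref{test} gives
\[
P(Z>(A+1)t)\le(Ce^{-A}+C_A\eps_t)P(Z>t)+C_A\eps_tt^{-2}.
\]
Choose $A$ with $Ce^{-A}(A+1)^3\le1/4$. For $0\le\gamma\le1$ and large $t$, the locally bounded function $p(t)=t^{2+\gamma}P(Z>t)$ satisfies $p((A+1)t)\le p(t)/2+C\eps_tt^\gamma$. Iteration with $\gamma=0$ proves necessity in (i). If $\delta_n=O(n^{-\gamma/2})$ with $\gamma>0$, it gives $P(Z>t)=O(t^{-2-\gamma})$.

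In the latter case apply \eqref{test} to $F_0$. As $X\le Z$, $EX=0$ and $EX^2=1$, we get
\begin{equation}\label{rho}
E[\rho(X/t);\,X\le t]=O(t^{-2-\gamma}),\qquad\rho(z)=e^z-1-z-z^2/2.
\end{equation}
The function
\[
\rho(z)-8\rho(z/2)=\frac{z^3}2\int_0^1(1-s)^2(e^{sz}-e^{sz/2})\,ds
\]
is non-negative, and it is bounded away from zero for $z\le-1$. Hence \eqref{rho} at $t$ and at $2t$ yields $P(X<-t)=O(t^{-2-\gamma})$. Finally, $\rho(z)=z^3/6+O(z^4)$ for $|z|\le1$, and $\rho(z)=O(z^2)$ for $z<-1$. Using \eqref{rho} once more, we arrive at
\begin{equation}\label{tails}
P(W>t)=O(t^{-2-\gamma}),\qquad E[X^3;\,|X|\le t]=O(t^{1-\gamma}).
\end{equation}

\emph{Sufficiency in (i) and (ii).} The condition in (i) gives $\max_{k\le n}Z_k/\sqrt n\to0$ in probability. Since $S_n^*\le T_n\le S_n^*+\max_{k\le n}Z_k$, Donsker's theorem implies $\delta_n\to0$.

Now assume \eqref{tails} for some $\gamma\in(0,1]$. For $\gamma<1$ its second half follows from the first. Given bounded functions $f_m$ with $\|1-f_1\|<\infty$, put
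\[
e_m(u)=E[f_m(u-X);\,Z\le u]-f_{m+1}(u),\qquad u\ge0.
\]
For $x\ge0$ we have $\{T_{k+1}\le x\}=\{T_k\le x,\ Z_{k+1}\le x-S_k\}$, so that
\[
E[f_1(x-S_n);\,T_n\le x]-f_{n+1}(x)=\sum_{k=0}^{n-1}E[e_{n-k}(x-S_k);\,T_k\le x].
\]
By \eqref{green}, the first expectation is $P(T_n\le x)+O(1/n)$. Thus \eqref{occ} shows that
\begin{equation}\label{scheme}
\bigl\|\max_{m\le i\le2m}|e_i|\bigr\|=O(m^{-\gamma/2})
\quad\Longrightarrow\quad
\sup_{x\ge0}|P(T_n\le x)-f_{n+1}(x)|=O(n^{-\gamma/2}).
\end{equation}

First take $f_m=w_m$, where $w_m(u)=2\Phi(u/\sqrt m)-1$. We have $\partial_mw_m=w_m''/2$ and $|w_m^{(i)}(u)|\le C_i(\sqrt m+|u|)^{-i}$. Here $e_m=\alpha_m-\beta_m$, with
\[
\alpha_m(u)=Ew_m(u-X)-w_{m+1}(u),\qquad\beta_m(u)=E[w_m(u-X);\,Z>u].
\]
Let $t=(\sqrt m+u)/2$. Expanding to the fourth order on $\{|X|\le t\}$ gives
\begin{align*}
|\alpha_m(u)|&\le C\Bigl(\frac{E[X^2;|X|>t]}{t^2}+\frac{|E[X^3;|X|\le t]|}{t^3}+\frac{1+E[X^4;|X|\le t]}{t^4}\Bigr)\\
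&\le C(\sqrt m+u)^{-2-\gamma}.
\end{align*}
On $\{Z>u\}$ we have $W>u$ and $|u-X|\le2W$, whence
\[
|\beta_m(u)|\le E[1\wedge(2W/\sqrt m);\,W>u]\le C(1+u)^{-1-\gamma}(\sqrt m+u)^{-1}.
\]
The bound on $\alpha_m$ has norm $O(m^{-\gamma/2})$ for $\gamma\le1$, and so does the bound on $\beta_m$ for $\gamma<1$. By \eqref{scheme} this proves (ii).

\emph{Completion of (iii).} We assume \eqref{c1} and show that $\delta_n=O(n^{-1/2})$ is then equivalent to \eqref{c2}. The main part of $\beta_m$ has to be removed. Let
\[
\psi(u)=E[X-u;\,Z>u],\qquad r_m=-\beta_m-w_m'\psi.
\]
Both $|\psi(u)|$ and the total variation of $\psi$ on $[u,\infty)$ are at most $3E[W;W>u]\le C(1+u)^{-2}$. In particular, $|r_m(u)|\le C(1+u)^{-3}$. Also $|w_m(y)-yw_m'(u)|\le C|y|(|y|+u)/m$, so $|r_m(u)|\le CE[W^2;W>u]/m$. Together these give
\begin{equation}\label{rm}
|r_m(u)|\le C(1+u)^{-1}(\sqrt m+u)^{-2},
\end{equation}
a function of norm $O(m^{-1/2})$.

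Let $\tilde\psi$ interpolate $\psi$ linearly between the points $0,1,4,9,\dots$. Then
\[
|\tilde\psi'(u)|\le C(1+u)^{-5/2}\ \text{a.e.},\qquad
\|\psi-\tilde\psi\|\le C\int_0^\infty(1+u)^{3/2}|d\psi(u)|<\infty.
\]
Define
\[
b(u)=2\int_0^\infty(u\wedge s)\tilde\psi(s)\,ds,\qquad c_m=b\,w_m'.
\]
We have $b''=-2\tilde\psi$, $|b'(u)|\le C/(1+u)$ and $|b(u)|\le C\ln(2+u)$. It follows that
\[
|c_m^{(i)}(u)|\le\frac{C\ln(2+u)}{\sqrt m\,(1+u)^i}\quad(i=0,1,2),\qquad
|c_m'''(u)|\le\frac C{\sqrt m\,(1+u)^{5/2}}\ \text{a.e.}
\]
Expand $c_m(u-X)$ to the second order on $\{W\le u/2\}$, where $E[|X|^3;W\le u/2]\le C\ln(2+u)$. On $\{W>u/2\}$, estimate $c_m(u-X)$ and the three Taylor terms separately by the tail bound in \eqref{c1}. Up to errors $O(m^{-1/2}(1+u)^{-9/4})$, this gives
\[
E[c_m(u-X);\,Z\le u]=c_m(u)+\tfrac12c_m''(u),\qquad
c_{m+1}(u)=c_m(u)+\tfrac12b(u)w_m'''(u),
\]
the second relation coming from the heat equation. For the choice $f_m=w_m+c_m$ we therefore get
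\[
e_m=\alpha_m+r_m+w_m'(\psi-\tilde\psi)+b'w_m''+O\bigl(m^{-1/2}(1+u)^{-9/4}\bigr).
\]
The term $b'w_m''$ also obeys the bound \eqref{rm}. So \eqref{scheme} applies with $\gamma=1$, and
\begin{equation}\label{lead}
P(T_n\le x)=w_n(x)+b(x)w_{n+1}'(x)+O(n^{-1/2})
\end{equation}
uniformly in $x\ge0$. If $b$ is bounded, then $\delta_n=O(n^{-1/2})$. The converse follows on taking $x=\sqrt n$, since $b'$ is bounded. Finally,
\begin{align}
b(t)&=2\int_0^ts\psi(s)\,ds+O(1)=E\bigl[X(Z\wedge t)^2-\tfrac23(Z\wedge t)^3\bigr]+O(1)\notag\\
&=-\tfrac13E[Z^2(2Z-3X);\,W\le t]+O(1).\label{b}
\end{align}
Thus $b$ is bounded if and only if \eqref{c2} holds.
\end{proof}

\section{The case of finite logarithmic moments}
At the order $n^{-1/2}$ the maximum $T_n$ no longer stands in for $\ln|R_n|$, and the structure of the recurrence becomes visible. A Radon measure $\nu$ on $\mathbb R$ is \emph{invariant} if $\int Ef(Q+My)\,\nu(dy)=\int f\,d\nu$ for all continuous $f$ with compact support.

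\begin{thm}\label{t3}
Assume \eqref{ass}.
\begin{enumerate}
\item[(i)] If $EW^2<\infty$, then $v\sqrt{\pi n/2}\;P(R_n\in\cdot)$ converges vaguely to a non-zero invariant Radon measure $\nu$ without atoms.
\item[(ii)] Let $EW^3<\infty$ and put $V(x)=\nu([-e^x,e^x])$. Then $V(x)-x^+$ is bounded and, uniformly in $x\in\mathbb R$,
\[
P(\ln|R_n|\le x)=2\Phi(z)-1-\frac{EX^3}{3v^3\sqrt n}\,z^2\varphi(z)+o(n^{-1/2}),\qquad z=\frac{V(x)}{v\sqrt n}.
\]
\end{enumerate}
\end{thm}

\begin{remarks}
(1) No smoothness or non-lattice condition is needed. For $M>0$ and under a moment of order $2+\eps$ for $W$, an invariant Radon measure is known to exist and to be unique up to a factor \cite{bbe,br}. Local limit theorems related to (i) were proved under stronger hypotheses in \cite{lp}.

(2) In the setting of (ii), $\Delta_n=o(n^{-1/2})$ if and only if $EX^3=0$ and $V(x)=x^+$. This can happen. For $Q=1$ and $P(M\le s)=s/(1+s)$, $s\ge0$, the variable $X$ is symmetric, and a direct integration shows that $dy/y$ on $[1,\infty)$ is invariant. By uniqueness and (ii), this measure is $\nu$.
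\end{remarks}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) We first sharpen Lemma~\ref{l1} to
\begin{equation}\label{fine}
\bar q(h):=\limsup_{m\to\infty}\sqrt m\,q_m(h)\longrightarrow0\qquad\text{as }h\to-\infty.
\end{equation}
Let $l$ be a multiple of $6$ and let $h\le0$. By \eqref{dj},
\[
N_m(h)\ge N_l(h)+N'_{m-l}(T_l-S_l+2K+\ln4).
\]
So \eqref{lo} and Lemma~\ref{l1} give $\bar q(h)\le CE[2^{-N_l(h)}(1+T_l-S_l)]$. As $h\to-\infty$, $N_l(h)$ increases to a count $N_l(-\infty)$ that is unaffected by rescaling the $d_j$. Splitting the steps into three equal groups shows that this count is at least the average of three independent copies of $N_{l/3}(0)$. Hence $E4^{-N_l(-\infty)}\le Cl^{-3/2}$. Since $E(1+T_l-S_l)^2\le Cl$, the Cauchy--Schwarz inequality gives $\bar q(-\infty)\le Cl^{-1/4}$. This proves \eqref{fine}.

Arguing as in \eqref{cross}, and noting that bounded values of $n-\tau_y$ have probability $O(1/n)$, we obtain
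\begin{equation}\label{high}
\limsup_{n\to\infty}\sqrt n\,P(|R_n-a|\le e^h,\ S_n^*>y)\le C\bar q(h-y).
\end{equation}
Next, fix $y\ge0$ and let $p_i=E[(1+i+|X|)(1\wedge e^{Z+y-i})]$. These numbers are summable because $EW^2<\infty$. Bounding $R_n-R_j$ term by term and applying \eqref{rw} to the subsequent steps, we get
\begin{equation}\label{rest}
\sqrt n\,E[1\wedge|R_n-R_j|;\,S_n^*\le y]\le C\sum_{k=j}^{n-1}\sqrt{\frac n{n-k}}\ \sum_{i\ge0}g_k(y,i)p_i.
\end{equation}
By \eqref{green}, the terms with $k\le n/2$ are bounded by the tail of a convergent series. The others add up to at most $C_y\sum_ip_i(1\wedge(1+i)/\sqrt n)$. Thus \eqref{rest} tends to zero when $n\to\infty$ and then $j\to\infty$.

Let $f$ be Lipschitz with compact support. For fixed $j$ and $y$, the sequence $\sqrt n\,E[f(R_j);\,S_n^*\le y]$ converges, by the Markov property at time $j$, the limit recalled after \eqref{rw}, and dominated convergence. Letting $j\to\infty$ and then $y\to\infty$, we see from \eqref{rest} and \eqref{high} that $\sqrt n\,Ef(R_n)$ converges. This gives the vague limit $\nu$, which has no atoms by \eqref{fine}.

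The same estimates show that $R_n$ is tight conditionally on $S_n^*\le0$, an event of probability of order $n^{-1/2}$. So $\nu\ne0$. Finally, $Ef(R_{n+1})=Ef(Q_1+M_1R_n')$. By Lemma~\ref{l1}, the conditional expectation of $\sqrt n\,|f(Q_1+M_1R_n')|$ given the first step is at most $C_f(1+|X_1|)$. Dominated convergence gives invariance.

(ii) Write $F_n(x)=P(\ln|R_n|\le x)$ and $c=\sqrt{2/\pi}/v$. By (i), $\sqrt nF_n\to cV$ uniformly on every half-line $(-\infty,x]$. With $z=u/(v\sqrt m)$, now put
\[
w_m(u)=2\Phi(z)-1,\qquad f_m(u)=w_m(u)-\frac{EX^3}{3v^3\sqrt m}z^2\varphi(z).
\]
We must show that $F_n(x)=f_n(V(x))+o(n^{-1/2})$. For $y\ge0$ let $\tau=\tau_y$, and let $\zeta=S_\tau-y$ be the overshoot. We begin with two facts about the walk, both uniform in $y$.

The first is
\begin{equation}\label{surv}
P(\tau>n)=f_{n+1}(y)-E[f_{n+1-\tau}(-\zeta);\,\tau\le n]+o(n^{-1/2}).
\end{equation}
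Differentiation shows that $\partial_mf_m=\frac12v^2f_m''-\frac16EX^3\,w_m'''$. Taylor's formula and $E|X|^3<\infty$ then give
\[
|Ef_m(u-X)-f_{m+1}(u)|\le\eps_m(\sqrt m+u)^{-3},\qquad u\ge0,
\]
with $\eps_m\to0$. Sum the expected increments of $f_{n+1-k}(y-S_k)$ up to time $\tau\wedge n$. By \eqref{occ} the total is $o(n^{-1/2})$, and by \eqref{green} we have $E[f_1(y-S_n);\tau>n]=P(\tau>n)+O(1/n)$. This proves \eqref{surv}.

The second fact concerns functions $h_m$ on $[0,\infty)$ such that $|h_m(s)|\le C(1+s)/\sqrt{m+1}$ and $\sqrt m\,h_m\to ch$ locally uniformly, with $h$ continuous. It says that
\begin{equation}\label{indep}
E[h_{n-\tau}(\zeta);\,\tau\le n]=w_n'(y)\,Eh(\zeta)+o(n^{-1/2}).
\end{equation}
By \eqref{green} and \eqref{occ},
\[
E[1+\zeta;\,\zeta>A]+\sqrt n\,E\Bigl[\frac{1+\zeta}{\sqrt{n-\tau+1}};\,\zeta>A,\ \tau\le n\Bigr]\le C\sum_{j\ge0}(1+j)E[1+X;\,X>j+A].
\]
The right side is finite and tends to zero as $A\to\infty$. So we may assume that all the functions vanish outside a fixed compact set. By \eqref{tau}, the event $(1-\eps)n\le\tau\le n$ then contributes $O(\sqrt{\eps/n})$. On $\tau<(1-\eps)n$ we may replace $\sqrt n\,h_{n-\tau}(\zeta)$ by $c\,h(\zeta)(1-\tau/n)^{-1/2}$.

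Now $h(\zeta)$ is asymptotically uncorrelated with any continuous compactly supported function of $\tau/n$. This is clear if $y\le n^{1/4}$, because then $\tau/n\to0$ in probability. Otherwise let $\sigma=\tau_{y-n^{1/4}}$. Since overshoots are tight, $y-S_\sigma\to\infty$ in probability, while $(\tau-\sigma)/n\to0$ in probability by \eqref{rw}. By the renewal theorem for the ladder heights, the conditional expectation of $h(\zeta)$ given the first $\sigma$ steps differs from $Eh(\zeta)$ by a quantity tending to zero in probability. In the arithmetic case we use here that $y$ and $y-S_\sigma$ are congruent modulo the span.

Lastly, if $y/(v\sqrt n)\to z\in[0,\infty]$, then $\tau/n$ converges in law to the time $\theta_z$ at which standard Brownian motion hits $z$. Computing the Brownian density at $z$ by the strong Markov property gives $E[(1-\theta_z)^{-1/2};\theta_z<1]=e^{-z^2/2}$. Letting $\eps\to0$ proves \eqref{indep}.

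We return to $R_n$. Let $B$ be a positive integer, $x\ge B$ and $y=x-B$. Since $EW^3<\infty$,
\[
\eta(B):=\sum_{i\ge B}E[(1+i)(1+i+|X|)(1\wedge e^{Z-i})]\longrightarrow0\qquad\text{as }B\to\infty.
\]
We claim that
\begin{equation}\label{early}
P(|R_n|>e^x,\ \tau>n)+(1+B)\,E\Bigl[\frac{1\wedge(|R_\tau|e^{-x})}{\sqrt{n-\tau+1}};\,\tau\le n\Bigr]\le\frac{C\eta(B)}{\sqrt n}.
\end{equation}
Indeed, $1\wedge(|R_m|e^{-x})\le\sum_{k<m}1\wedge e^{L_{k+1}-x}$. Apply \eqref{rw} for the first term, and \eqref{tau} for the second, to the steps after time $k+1$. Both terms are then bounded by \eqref{occ} with
\[
h_m(u)=Cm^{-1/2}E[(1+B+u+|X|)(1\wedge e^{Z-u-B})].
\]

One consequence is that $V$ is uniformly continuous. To see this, split the event $\{x<\ln|R_n|\le x+\eps\}$, $\eps<1$, according to whether $S_n^*\le x-B$. By \eqref{early} and \eqref{high}, for all real $x$,
\[
V(x+\eps)-V(x)\le C\eta(B)+C\bar q(B+\ln2\eps).
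\]
Denote the modulus of continuity of $V$ by $\omega$.

Fix $\eps\le1/2$. On $\{\tau\le n\}$ we have $R_n=R_\tau+\Pi_\tau R'_{n-\tau}$ and $x-S_\tau=B-\zeta$. By Lemma~\ref{l1}, the conditional probability of $|R_n|\le e^x$ given the first $\tau$ steps is at most $C(1+B)/\sqrt{n-\tau+1}$. The same bound holds for the two numbers $F_{n-\tau}(B-\zeta\pm2\eps)$, and the conditional probability lies between them if $|R_\tau|\le\eps e^x$. By \eqref{early}, up to an error $C\eta(B)/(\eps\sqrt n)$, the value $F_n(x)$ therefore lies between
\[
P(\tau>n)+E[F_{n-\tau}(B-\zeta\pm2\eps);\,\tau\le n].
\]
Insert \eqref{surv} and apply \eqref{indep} to $h_m(s)=F_m(B-s\pm2\eps)-f_{m+1}(-s)$, for which $h(s)=V(B-s\pm2\eps)+s$. Since $f_{n+1}(y)=f_n(x)-Bw_n'(x)+O(1/n)$, we get
\[
\limsup_{n\to\infty}\,\sup_{x\ge B}\sqrt n\,\bigl|F_n(x)-f_n(x)-a_B(x)w_n'(x)\bigr|\le\kappa:=C\bigl(\omega(2\eps)+\eta(B)/\eps\bigr),
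\]
where $a_B(x)=E[V(B-\zeta)+\zeta]-B$ is bounded in $x$.

For fixed $x$, letting $n\to\infty$ here gives $c\,|V(x)-x-a_B(x)|\le\kappa$. Hence $V(x)-x^+$ is bounded, and
\[
\limsup_{n\to\infty}\,\sup_{x\ge B}\sqrt n\,|F_n(x)-f_n(V(x))|\le2\kappa.
\]
For $x\le B$, both $\sqrt nF_n(x)$ and $\sqrt nf_n(V(x))$ converge uniformly to $cV(x)$. Letting $B\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

\end{document}
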